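# Uniqueness in Hölder Almost Complex Structures, by One Integration by Parts

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION.

We write $\mathbf D=\{z=x+iy:\ |z|<1\}$, $\partial=\partial/\partial z$ and $\overline\partial=\partial/\partial\overline z$. Let $J$ be an almost complex structure on $\mathbf C^n$, that is, a field of real linear maps with $J^2=-\mathbf 1$. A $\mathcal C^1$ map $u:\mathbf D\to\mathbf C^n$ is called $J$-holomorphic if $u_y=J(u)u_x$.

This note gives short proofs of the two main results of Rosay [10], both in a stronger form. We keep his numbering.

**Proposition 1.** *Let $J$ be locally Hölder continuous on $\mathbf C^n$, with any exponent $\alpha>0$. A $J$-holomorphic map $u:\mathbf D\to\mathbf C^n$ that vanishes on a set of positive measure vanishes identically.*

In [10] the exponent is $\frac12$, and $u$ is assumed to vanish on a nonempty open set.

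**Proposition 2.** *There is a smooth map $u:\mathbf D\to\mathbf C^2$ whose zero set is exactly the half disc $\{x\le0\}$, and which satisfies $|\overline\partial u|\le C|z|\,|\partial u|$ for some constant $C$.*

Such a map vanishes to infinite order at $0$, has a non-isolated zero there, and is not identically zero near $0$. Also $C|z|\to0$ at the origin. These are the properties required in [10].

The $J$-holomorphic equation is used only through the inequality

$$|\overline\partial u|\le K|u|^\alpha|\partial u|,\tag{IN1}$$

which holds near each zero of $u$, in suitable linear coordinates. Since $r^\alpha\sqrt{\log(1/r)}\to0$ as $r\to0$, (IN1) implies that near each zero

$$|\overline\partial u|\le\frac12\,\frac{|\partial u|}{\sqrt{\log(1/|u|)}}.\tag{IN2}$$

The right hand side is read as $0$ where $u=0$. This much weaker inequality is all that we need.

**Proposition 3.** *Let $u:\mathbf D\to\mathbf C^n$ be a $\mathcal C^1$ map satisfying (IN2), or in particular (IN1), near each of its zeros. If $u$ vanishes on a set of positive measure, then $u\equiv0$.*

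This contains Proposition 3 of [10], which treats (IN1) with $\alpha=\frac12$ and vanishing on an open set.

**Comments.**

1) The only earlier proof of the uniqueness theorem that I know is Rosay's. It reduces, by a conformal map and rescalings, to a map vanishing on one side of a parabola. It then proves a Carleman estimate by a commutator computation, absorbs the nonlinear term by a case distinction that requires $\alpha\ge\frac12$, and lets the Carleman parameter tend to infinity.

None of these steps is needed here. One integration by parts bounds the Dirichlet integral of $\log\log\frac1{|u|^2+\epsilon}$ independently of $\epsilon$. Functions with bounded Dirichlet integrals cannot tend to infinity on one set of positive measure while staying bounded on another, and that is the whole proof.

2) The idea of estimating $\nabla\log\log(1/|f|)$ is borrowed. For maps $f:\mathbf R^n\to\mathbf R^n$ of bounded or finite distortion, it is a known step towards Reshetnyak's theorem; see Manfredi–Villamor [7] and Onninen–Zhong [8]. Our argument follows the scheme of [8], as presented by Kangasniemi and Onninen in §2 of [6].

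What is added here is its use for curves in $\mathbf C^n$. The Jacobian is replaced by the pull-back of the Kähler form with potential $-\log\log(1/|w|^2)$, a potential of the kind familiar from Donnelly–Fefferman [3]. The eigenvalues of this form differ by a logarithmic factor, and (IN2) pays for that factor.

3) The example keeps Rosay's device, also used by Coffman and Pan [2], of letting two components take turns at being holomorphic. We use exponentials on strips, in the manner of Pliś [9], instead of monomials on annuli. A single formula then suffices, and no second construction is needed to produce zeros. Lipschitz maps vanishing on a half plane, with $|\overline\partial u|\le k|\partial u|$ for a constant $k<1$, go back to Iwaniec, Verchota and Vogel [5].

4) The example also shows that Proposition 3 becomes false if the factor $\frac12$ in (IN2) is replaced by a large constant. So the logarithmic modulus is the right one for the differential inequality.

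5) It is asked in [10] whether Proposition 1 holds for all Hölder exponents, and whether the map of Proposition 2 can vanish on an open set. The statements above answer both questions. A further question there concerns non-isolated zeros and zeros of infinite order (for Lipschitz structures, see [4]). It is answered in the Appendix, which is not needed for Propositions 1–3.

## §1. The estimate.

*Notation.* We set $\langle p,q\rangle=\sum p_j\overline q_j$. In this section $B$ is an open disc, $u:B\to\mathbf C^n$ is $\mathcal C^1$, and $\int$ is the integral over $B$ with respect to area. For $\epsilon>0$ put

$$t=|u|^2+\epsilon,\qquad a=\langle\partial u,u\rangle,\qquad b=\langle\overline\partial u,u\rangle .$$

Then $\partial t=a+\overline b$ and $\overline\partial t=\overline a+b$. For a real function $\psi$, one has $|\partial\psi|=|\overline\partial\psi|=\frac12|\nabla\psi|$.

**1.1.** Let $h>0$ be a $\mathcal C^1$ function with $h'\le0$, on an interval containing the values of $t$. We write $h$ and $h'$ for $h(t)$ and $h'(t)$.

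**Lemma 1.** *For every nonnegative $\psi\in\mathcal C^1_0(B)$,*

$$\int\psi\Big[(h+th')|\partial u|^2-h|\overline\partial u|^2\Big]\le\frac12\int|\nabla\psi|\,h\,|u|\,\big(|\partial u|+|\overline\partial u|\big).$$

*Proof.* For $v\in\mathcal C^1_0(B,\mathbf C^n)$ we have

$$\int\langle\partial u,\partial v\rangle=\int\langle\overline\partial u,\overline\partial v\rangle .$$

Indeed, for smooth $v$ both sides equal $-\frac14\int\langle u,\Delta v\rangle$, and the general case follows by approximating $v$.

Take $v=\psi hu$. The two integrands become

$$\psi h|\partial u|^2+a\,\overline\partial(\psi h)\qquad\text{and}\qquad\psi h|\overline\partial u|^2+b\,\partial(\psi h).$$

Since $a\,\overline\partial t-b\,\partial t=|a|^2-|b|^2$, we get

$$\int\psi\Big[h\big(|\partial u|^2-|\overline\partial u|^2\big)+h'\big(|a|^2-|b|^2\big)\Big]=\int h\,\big(b\,\partial\psi-a\,\overline\partial\psi\big).$$

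On the left, use $h'\le0$ and $|a|^2-|b|^2\le t|\partial u|^2$. On the right, use $|a|\le|u||\partial u|$ and $|b|\le|u||\overline\partial u|$. Q.E.D.

**1.2.** Assume now that $|u|\le\frac12$ and $0<\epsilon\le\frac1{10}$, so that $t<1/e$. Put

$$L=\log\frac1t>1,\qquad f_\epsilon=\log L,\qquad g=\frac{|\partial u|}{\sqrt t\,L}.$$

**Lemma 2.** *If (IN2) holds on $B$, then for every nonnegative $\chi\in\mathcal C_0^1(B)$,*

$$\int\chi^2|\nabla f_\epsilon|^2\le16\int\chi^2g^2\le256\int|\nabla\chi|^2 .$$

*Proof.* Since $L\le2\log(1/|u|)$, (IN2) gives

$$|\overline\partial u|^2\le\frac{|\partial u|^2}{2L}\le|\partial u|^2 .$$

Hence $|\nabla t|=2|a+\overline b|\le4\sqrt t\,|\partial u|$. So $|\nabla f_\epsilon|=|\nabla t|/(tL)\le4g$, which is the first inequality.

For the second, apply Lemma 1 with $\psi=\chi^2$ and $h=1/(tL)$. We have

$$h'=\frac{1-L}{t^2L^2}\le0,\qquad h+th'=\frac1{tL^2}.$$

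The bracket in Lemma 1 is therefore at least $g^2-\frac12g^2$, while $h|u|(|\partial u|+|\overline\partial u|)\le2g$. Thus

$$\frac12\int\chi^2g^2\le2\int\chi|\nabla\chi|\,g\le2\Big(\int\chi^2g^2\Big)^{1/2}\Big(\int|\nabla\chi|^2\Big)^{1/2}.$$

All the integrals are finite because $\epsilon>0$, and the result follows. Q.E.D.

## §2. Proof of Propositions 3 and 1.

**2.1. Proposition 3.** Let $Z$ be the zero set of $u$, and let $p\in Z$. Take a disc $B$ centered at $p$ on which $|u|\le\frac12$ and (IN2) holds. Let $B'$ be a smaller concentric disc.

By the Poincaré inequality, and by Lemma 2 with $\chi=1$ on $B'$,

$$\int_{B'}\int_{B'}|f_\epsilon(z)-f_\epsilon(\zeta)|^2\le C\int_{B'}|\nabla f_\epsilon|^2\le C',$$

with $C'$ independent of $\epsilon$. (To check the first inequality, bound $|f_\epsilon(z)-f_\epsilon(\zeta)|^2$ by $(\operatorname{diam}B')^2\int_0^1|\nabla f_\epsilon((1-\lambda)z+\lambda\zeta)|^2d\lambda$. Then integrate first in $z$ if $\lambda\le\frac12$, and first in $\zeta$ otherwise.)

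As $\epsilon\to0$, $f_\epsilon$ tends to $+\infty$ on $Z$ and has a finite limit off $Z$. By Fatou's lemma, $(B'\cap Z)\times(B'\setminus Z)$ has measure zero. As $B'\setminus Z$ is open, *either $B'\subset Z$, or $B'\cap Z$ has measure zero.*

At a point $p$ in the closure of the interior of $Z$, only the first case is possible. So the interior of $Z$ is both open and closed in $\mathbf D$. If $u\not\equiv0$, this interior is empty. The second case then occurs at every $p\in Z$, and $Z$ has measure zero. Q.E.D.

**2.2. Proposition 1.** Choose real linear coordinates in the target so that $J(0)$ is multiplication by $i$. Near a zero of $u$, the operator norm $\gamma=\|J(u)-i\|$ satisfies $\gamma\le K|u|^\alpha\le1$. Now

$$2\,\overline\partial u=u_x+iJ(u)u_x=i\,\big(J(u)-i\big)(\partial u+\overline\partial u).$$

So $2|\overline\partial u|\le\gamma|\partial u|+|\overline\partial u|$, which gives (IN1). Proposition 3 applies. Q.E.D.

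## §3. An example (Proposition 2).

**3.1.** Fix a real function $\chi\in\mathcal C_0^\infty((-1,1))$ with $0\le\chi\le1$, and with $\chi=1$ on $[-\frac12,\frac12]$. Let $\mathbf e_m=(1,0)$ for even $m$, and $\mathbf e_m=(0,1)$ for odd $m$. Set $u=0$ for $x\le0$. For $0<x<1$, put $s=1/x$ and

$$u(z)=\sum_{m\ge1}\chi(s-m)\,F_m(z)\,\mathbf e_m,\qquad F_m(z)=e^{2m^3z-3m^2}.$$

Only the indices with $|m-s|<1$ contribute. There is at most one of each parity, and they satisfy $m<2s$. For these indices, the identity

$$\log|F_m|=\frac{2m^3}s-3m^2=-s^2+(m-s)^2\Big(1+\frac{2m}s\Big)$$

gives

$$e^{-s^2}\le|F_m|\le e^5e^{-s^2}.$$

A derivative of order $k$ of $u$ is therefore $O(s^{3k}e^{-s^2})$. It tends to $0$ uniformly as $x\to0^+$, so $u$ is smooth on $\mathbf D$.

**3.2.** In $\overline\partial u$, only the cut-off functions are differentiated. Hence

$$|\overline\partial u|\le C_1s^2e^{-s^2},\qquad C_1=e^5\sup|\chi'|.$$

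Next choose $m$ with $|m-s|\le\frac12$. Then $m\ge s/2$, $\chi(s-m)=1$ and $\chi'(s-m)=0$. The components of $u$ and $\partial u$ along $\mathbf e_m$ are thus $F_m$ and $2m^3F_m$, and

$$|u|\ge e^{-s^2}>0,\qquad|\partial u|\ge\tfrac14s^3e^{-s^2}.$$

It follows that $|\overline\partial u|\le4C_1x\,|\partial u|$ for $x>0$. For $x\le0$ we have $\overline\partial u=0$. Q.E.D.

**Remark.** The bound $|u|\ge e^{-1/x^2}$ gives $x\le1/\sqrt{\log(1/|u|)}$ wherever $0<|u|<1$. So near its zeros, $u$ satisfies (IN2) with $4C_1$ in place of $\frac12$, as announced in Comment 4.

## §4. Appendix.

Under (IN1), a second use of Lemma 1 counts the zeros. We use the familiar length–area estimate on annuli; see [1] for the method.

**Proposition 4.** *Let $u:\mathbf D\to\mathbf C^n$ be a $\mathcal C^1$ map, not identically zero, satisfying (IN1) near each of its zeros. Then the zeros of $u$ are isolated, and $u$ vanishes to infinite order at none of them.*

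By 2.2, this applies to nonconstant $J$-holomorphic discs, for every Hölder continuous $J$.

For the proof, fix a disc $B$ centered at a zero, on which $|u|\le\frac12$ and both (IN1) and (IN2) hold. By Proposition 3, the zero set $Z$ has measure zero.

**4.1.** *For each $p\in B$, almost every circle in $B$ centered at $p$ misses $Z$.*

Almost every such circle $\Gamma$ contains a point outside $Z$. By Lemma 2 and Fatou's lemma in polar coordinates, almost every one also satisfies

$$\liminf_{j\to\infty}\int_\Gamma|\nabla f_{1/j}|^2<\infty .$$

The oscillation of $f_{1/j}$ on $\Gamma$ is then bounded along a subsequence. So $\Gamma$ cannot also contain a point of $Z$.

**4.2.** Let $B'$ be a smaller disc, concentric with $B$, whose boundary misses $Z$. Choose $\psi\in\mathcal C_0^1(B)$ with $0\le\psi\le1$ and $\psi=1$ on $B'$, such that the support of $\nabla\psi$ misses $Z$.

Apply Lemma 1 with $h=t^{\delta-1}$, where $0<\delta<1$. Then $h+th'=\delta t^{\delta-1}$ and $h\le1/t$. The right hand side in Lemma 1 is bounded independently of $\epsilon$ and $\delta$, since $|u|$ is bounded below on the support of $\nabla\psi$. The same is true of $\int\psi h|\overline\partial u|^2$, by Lemma 2, because

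$$h|\overline\partial u|^2\le K^2t^{\alpha-1}|\partial u|^2=K^2t^\alpha L^2g^2\le Cg^2 .$$

Hence $\delta\int_{B'}t^{\delta-1}|\partial u|^2\le M$, with $M$ independent of $\epsilon$ and $\delta$. The function $w=t^{\delta/2}$ satisfies $|\nabla w|\le2\delta\,t^{(\delta-1)/2}|\partial u|$. Therefore

$$\int_{B'}|\nabla w|^2\le4M\delta.\tag{$*$}$$

**4.3.** Let $z_1,\dots,z_N$ be distinct points of $B'$, with $u(z)=O(|z-z_j|^{k_j})$ near $z_j$ and $k_j\ge1$. By 4.1, there are disjoint discs $\{|z-z_j|\le r_j\}$ in $B'$ whose boundaries miss $Z$. Put $\rho_j=e^{-1/(k_j\delta)}$.

As $\delta\to0$, $|u|^\delta$ tends to $1$ uniformly on the circle $|z-z_j|=r_j$. On the circle $|z-z_j|=\rho_j$ we have $|u|^\delta\le C^\delta/e$. Take $\delta$ small, and then $\epsilon$ small. Then $\rho_j<r_j<1$, and $w$ increases by at least $\frac12$ along each radial segment from the inner circle to the outer one.

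On each such segment, the Cauchy–Schwarz inequality gives

$$\frac14\le\log\frac{r_j}{\rho_j}\int_{\rho_j}^{r_j}|\nabla w|^2\,r\,dr\le\frac1{k_j\delta}\int_{\rho_j}^{r_j}|\nabla w|^2\,r\,dr .$$

Integrate over the angle, sum over $j$, and compare with $(*)$. We obtain

$$k_1+\dots+k_N\le\frac{8M}\pi .$$

Since $u$ is $\mathcal C^1$, the choice $k_j=1$ is allowed at every zero. So $B'$ contains only finitely many zeros, and each has order at most $8M/\pi$. Q.E.D.

## REFERENCES.

[1] L. V. Ahlfors. *Conformal Invariants: Topics in Geometric Function Theory.* McGraw-Hill (1973).

[2] A. Coffman, Y. Pan. Smooth counterexamples to strong unique continuation for a Beltrami system in $\mathbf C^2$. arXiv:1102.2462.

[3] H. Donnelly, C. Fefferman. $L^2$-cohomology and index theorem for the Bergman metric. Ann. of Math. **118** (1983), 593–618.

[4] S. Ivashkovich, V. Shevchishin. Local properties of $J$-complex curves in Lipschitz-continuous structures. arXiv:0707.0771.

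[5] T. Iwaniec, G. C. Verchota, A. L. Vogel. The failure of rank-one connections. Arch. Ration. Mech. Anal. **163** (2002), 125–169.

[6] I. Kangasniemi, J. Onninen. A single-point Reshetnyak's theorem. arXiv:2202.06917.

[7] J. J. Manfredi, E. Villamor. An extension of Reshetnyak's theorem. Indiana Univ. Math. J. **47** (1998), 1131–1145.

[8] J. Onninen, X. Zhong. Mappings of finite distortion: a new proof for discreteness and openness. Proc. Roy. Soc. Edinburgh Sect. A **138** (2008), 1097–1102.

[9] A. Pliś. On non-uniqueness in Cauchy problem for an elliptic second order differential equation. Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. **11** (1963), 95–100.

[10] J.-P. Rosay. Uniqueness in rough almost complex structures, and differential inequalities. Ann. Inst. Fourier **60** (2010), no. 6, 2261–2273. Our numbering refers to arXiv:0911.0668.

AMS classification: Primary 32Q65. Secondary 35R45, 35B60.

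Key words: unique continuation, Hölder almost complex structures, logarithmic energy estimate.
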